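# Benign Regularizers for Arbitrary Parameter Sets: Statistical and Algorithmic Theory for Stationary Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for all stationary points of a nonconvex regularized $M$-estimator are known for particular structures, such as sparsity and low rank. We show that they are available for every structure. To any closed set or prior on $\mathbb R^p$ we attach a regularizer that does not depend on the data, and we bound the error of *every stationary point* without a side constraint. The theory covers correlated designs, errors in variables, and nonsmooth losses. For least squares with Gaussian design, we determine up to constants, for every compact parameter set, when a regularizer exists whose approximate stationary points are all accurate. The criterion is a bound on local entropy, and its necessity holds against all lower semicontinuous regularizers. It follows that such regularizers attain the minimax sample complexity over every star-shaped set at accuracies below the noise level, whereas convex regularizers may need exponentially more samples. For quadratic losses, a damped form of projected gradient descent converges linearly to statistical accuracy over any closed set, from any starting point and at any condition number.

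## 1. Introduction

A nonconvex estimator is useful only if the points that an algorithm can reach are accurate. For sparse models, Loh and Wainwright (2015) showed that this can hold in a strong sense. With the SCAD or MCP penalty, a restricted strong convexity condition, and an $\ell_1$ side constraint, every stationary point lies within statistical error of the target. Such *benign landscapes* have since been studied for support recovery (Loh and Wainwright, 2017), smooth nonconvex losses (Mei et al., 2018), and low-rank matrices (McRae and Zhang, 2026), among other problems.

These arguments use the algebra of a particular structure. Loh and Wainwright (2015) asked for extensions to nonseparable regularizers and nonsmooth losses, and for a general way to verify restricted strong convexity. Behind those problems lies a broader one: *which parameter sets admit a regularizer whose stationary points are all accurate, and how many samples does this take?*

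We answer this question up to constant factors. The construction is the same for all sets. We write a vector $\beta$ as the mean of a random element of the parameter set, and penalize the smallest variance with which this can be done. The resulting regularizer is weakly convex. The empirical loss may have little or negative curvature on the convex hull of the set, but the deficit at $\beta$ is at most a small multiple of this same variance plus the squared error. The regularizer therefore compensates for it.

Theorem 1 turns this observation into an error bound for all stationary points. Theorem 2 is our main result. For regression with $n$ samples and noise level $\sigma$, a benign regularizer of accuracy $\epsilon$ exists essentially if and only if the local packing numbers of the parameter set satisfy
$$\log M(r)\lesssim \frac{n r^2}{\sigma^2+r^2}\qquad\text{for all } r\ge\epsilon .$$
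At scales below $\sigma$, this is the classical condition for estimation by *any* method (Le Cam, 1973; Birgé, 1983; Yang and Barron, 1999), so benign landscapes come at no statistical cost. At scales above $\sigma$ it can be stronger, and no regularizer avoids it.

Our regularizer has several antecedents. For a fixed penalty, it is the proximal hull (Rockafellar and Wets, 1998) or quadratic envelope (Carlsson, 2019). The closest earlier results are those of Olsson et al. (2017, 2021) and Carlsson et al. (2020), who study stationary points of this envelope for cardinality and rank under restricted isometry conditions. In particular, Carlsson et al. exclude spurious local minima for the $k$-sparse set when the lower isometry constant is below $1/2$ and the nonzero coefficients are large. Penalizing the variance of a mixture is also the idea behind $Q$-aggregation (Dai et al., 2012; Lecué and Rigollet, 2014). There the variance is measured through the loss, so the penalty depends on the data and the program is convex in the mixture weights. Our penalty is fixed before the data are seen, and the objective is in general nonconvex.

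Other work treats general structures without describing the landscape. Projected gradient descent succeeds over general sets when the design is nearly isometric (Blumensath, 2011; Oymak et al., 2018), or when the concavity of the set is controlled (Barber and Ha, 2018; Liu and Barber, 2020). For general priors, Gribonval (2011) identified posterior means with proximal maps, Jalal et al. (2021) analyzed exact posterior sampling, and Wolf et al. (2026) gave recovery bounds for plug-and-play iterations. Known lower bounds concern convex regularizers (Celentano and Montanari, 2022) or separable ones (Zhang et al., 2017). To our knowledge, neither direction of Theorem 2 was previously available.

Section 2 introduces the regularizers and the curvature condition. Section 3 contains the statistical results and their consequences for specific models. Section 4 treats optimization. Supporting proofs appear in the appendices.

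**Notation:** We write $\|\cdot\|$ for the Euclidean norm and $\mathbb B(z,r)$ for a closed ball. The symbols $c,C$ denote positive universal constants that may change between lines. A vector $x$ is sub-Gaussian with parameter $K$ if $\mathbb E e^{\langle x,u\rangle}\le e^{K^2\|u\|^2/2}$ for all $u$. A set is $r$-separated if its pairwise distances exceed $r$. The letter $N$ denotes a standard Gaussian vector.

## 2. Problem Formulation

### 2.1 Background

Let $\mathcal L_n:\mathbb R^p\to\mathbb R$ be an empirical loss that is either continuously differentiable or convex. We write $\partial\mathcal L_n$ for its gradient or subdifferential. To estimate a target $\beta^*$, we consider the objective
$$\phi(\beta)=\mathcal L_n(\beta)+\rho(\beta),\tag{1}$$
where the regularizer $\rho$ may take the value $+\infty$.

### 2.2 Nonconvex Regularizers

We describe the structure of the parameter by a cost on probability measures.

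**Assumption 1.** *The function $\Psi$ maps probability measures on $\mathbb R^p$ to $[0,\infty]$. It is convex, lower semicontinuous under weak convergence, and finite at some measure with finite second moment.*

Given $\Psi$ and $\mu>0$, define the *variance regularizer* $\rho=\frac\mu2V$ by
$$V(\beta):=\inf\Big\{\int\|\theta-\beta\|^2d\nu(\theta)+\Psi(\nu)\;:\;\int\theta\,d\nu(\theta)=\beta\Big\}.\tag{2}$$
For any $z\in\mathbb R^p$, the bias–variance identity gives
$$Q_z(\beta):=V(\beta)+\|\beta-z\|^2=\inf\Big\{\int\|\theta-z\|^2d\nu+\Psi(\nu)\;:\;\int\theta\,d\nu=\beta\Big\}.\tag{3}$$
By Lemma 1 in Appendix A, the function $Q_z$ is convex and has a minimizer. We fix one, denote it by $\mathsf D(z)$, and call $\mathsf D$ the *denoiser*. Three examples follow.

**Sets:** For a nonempty closed set $\mathcal K$, let $\Psi(\nu)=0$ if $\nu(\mathcal K)=1$, and $\Psi(\nu)=\infty$ otherwise. Then $V$ vanishes on $\mathcal K$, its domain is the convex hull of $\mathcal K$, and we take $\mathsf D$ to be a Euclidean projection onto $\mathcal K$. For $k$-sparse vectors, $V(\beta)=\|\beta\|_{(k)}^2-\|\beta\|^2$, where $\|\cdot\|_{(k)}$ is the $k$-support norm of Argyriou et al. (2012).

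**Penalties:** For a proper lower semicontinuous $f\ge0$, let $\Psi(\nu)=\int f\,d\nu$. Then $V$ is the quadratic envelope of $f$. When $f$ is a multiple of the $\ell_0$-norm, $\rho$ is the MCP.

**Priors:** For a probability measure $\pi$ and constants $\lambda,H>0$, let
$$\Psi(\nu)=\lambda\,\mathrm{KL}(\nu\|\pi)\ \text{ if }\mathrm{KL}(\nu\|\pi)\le H,\qquad \Psi(\nu)=\infty\ \text{ otherwise}.\tag{4}$$
Then $\mathsf D(z)$ is the posterior mean of $\theta\sim\pi$ given $z=\theta+sN$. Here $s^2\ge\lambda/2$ is the smallest noise variance at which the posterior satisfies the constraint.

### 2.3 Loss Functions and Restricted Strong Convexity

From now on, we write $\Delta=\beta-\beta^*$ and
$$Q:=Q_{\beta^*},\qquad \beta^\circ:=\mathsf D(\beta^*),\qquad A:=Q(\beta^\circ)=\min_\nu\Big\{\int\|\theta-\beta^*\|^2d\nu+\Psi(\nu)\Big\}.$$
Note that $Q(\beta)\ge\max\{\|\Delta\|^2,A\}$. The quantity $A$ is an approximation error. For a set $\mathcal K$, it is the squared distance from $\beta^*$ to $\mathcal K$.

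Our restricted strong convexity (RSC) condition has parameters $\alpha>0$ and $\tau,\omega\ge0$:
$$\langle g,\beta-\beta^\circ\rangle\ge\alpha\|\Delta\|^2-\tau Q(\beta)-\omega\qquad\text{for all }\beta\in\operatorname{dom}V,\ g\in\partial\mathcal L_n(\beta).\tag{5}$$
The term $\tau Q$ replaces the tolerance $\frac{\log p}{n}\|\Delta\|_1^2$ of the sparse theory. To verify (5), we will need only one complexity parameter:
$$d:=\mathbb E\sup_{u\in\mathbb T}\langle N,u\rangle^2,\qquad \mathbb T:=\{0\}\cup\big\{\Delta/\sqrt{Q(\beta)}:0<Q(\beta)<\infty\big\}.\tag{6}$$

Lemma 3 shows that passing to mixtures does not increase this complexity. For a set, $d$ is at most the corresponding quantity for the unit chords from $\beta^*$ to $\mathcal K$. Thus $d\lesssim k\log(ep/k)$ for $k$-sparse vectors containing $\beta^*$, and $d\lesssim k+\log m$ for a union of $m$ affine spaces of dimension $k\geq1$. For the cost (4), we have $d\le4H+2$, whatever the prior.

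## 3. Statistical Guarantees and Consequences

We call $\tilde\beta\in\operatorname{dom}V$ an *$\eta$-stationary point* if, for some $g\in\partial\mathcal L_n(\tilde\beta)$,
$$\langle g,\beta-\tilde\beta\rangle+\frac\mu2\big\{Q_{\tilde\beta}(\beta)-V(\tilde\beta)\big\}\ge-\eta\|\beta-\tilde\beta\|\qquad\text{for all }\beta.\tag{7}$$
This says that $\phi$ has a subgradient of norm at most $\eta$ at $\tilde\beta$. *Stationary* means $\eta=0$. Every local minimizer is stationary (Lemma 2).

### 3.1 Main Statistical Results

Our first result is deterministic.

**Theorem 1.** *Suppose that $\Psi$ satisfies Assumption 1 and that the RSC condition (5) holds with $4\tau\le\mu\le2\alpha/3$. Then every $\eta$-stationary point of (1) satisfies*
$$\|\tilde\beta-\beta^*\|^2+V(\tilde\beta)\le8A+\frac{8\omega}{\mu}+\frac{64\eta^2}{\mu^2}.\tag{8}$$

The weight $\mu$ is ours to choose. Small curvature $\alpha$ therefore calls for more samples, to make $\tau$ small, but does not invalidate the result.

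We next ask what *any* regularizer can achieve. Consider the model
$$y=X\beta^*+w,\qquad \mathcal L_n(\beta)=\frac1{2n}\|y-X\beta\|^2,\tag{9}$$
where $X\in\mathbb R^{n\times p}$ has independent standard Gaussian entries, and $w$ is an independent Gaussian vector with mean zero and covariance $\sigma^2I$. We allow $\sigma=0$. Since $\rho$ is now arbitrary, we measure stationarity by the slope
$$|\nabla\phi|(\beta):=\limsup_{b\to\beta}\frac{(\phi(\beta)-\phi(b))_+}{\|\beta-b\|},$$
which equals $\|\nabla\phi(\beta)\|$ at points of differentiability.

**Definition 1.** Let $\rho$ be proper, lower semicontinuous, bounded below, and chosen without reference to $(X,y)$. We call $\rho$ *$(\epsilon,\Lambda)$-benign over $\mathcal K$* if for each $\beta^*\in\mathcal K$, with probability at least $0.95$,
$$\max\Big\{\|\Delta\|,\frac{\|X\Delta\|}{\sqrt n}\Big\}\le\epsilon+\Lambda\,|\nabla\phi|(\beta)\qquad\text{for all }\beta\in\operatorname{dom}\rho.\tag{10}$$

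In words, stationary points are $\epsilon$-accurate in estimation and prediction, and nearly stationary points are nearly so. The second requirement matters because algorithms stop at nearly stationary points.

Let $M(r)$ be the largest size of an $r$-separated subset of $\mathcal K$ contained in some ball of radius $2r$. We say that condition $\mathsf E(\epsilon,a)$ holds if
$$\log M(r)\le a\,\frac{nr^2}{\sigma^2+r^2}\qquad\text{for all }r\ge\epsilon.\tag{11}$$

**Theorem 2.** *There are universal constants $c_0,C_0>0$ such that the following holds in model (9), for every nonempty compact $\mathcal K\subset\mathbb R^p$ and every $\epsilon>0$.*

*(a) Suppose that $\mathsf E(\epsilon,c_0)$ holds and that $n\ge C_0\log\log(e^e+\operatorname{diam}(\mathcal K)/\epsilon)$. Then the variance regularizer of a maximal $\epsilon$-separated subset of $\mathcal K$, with $\mu=1/3$, is $(5\epsilon,25)$-benign over $\mathcal K$.*

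*(b) If any regularizer is $(\epsilon,\Lambda)$-benign over $\mathcal K$ with $\Lambda\ge2$, then $\mathsf E(8\epsilon,C_0\log\Lambda)$ holds.*

For constant $\Lambda$, the two parts match up to constant factors in $\epsilon$ and $n$, apart from the doubly logarithmic condition. Part (b) is not a statement about identifiability. When $\sigma=0$, one observation almost surely identifies an element of a finite set, yet a benign regularizer requires $n\gtrsim\sup_{r\geq8\epsilon}\log M(r)$. When noise is the limiting factor, there is no such gap.

**Corollary 1.** *Suppose that some estimator based on $n$ samples from (9) has error at most $\epsilon$ with probability at least $0.9$, for every $\beta^*$ in a compact set $\mathcal K$. Suppose either that $\operatorname{diam}(\mathcal K)\le\sigma$, or that $\mathcal K$ is star-shaped and $2\epsilon\le\sigma$. Then a variance regularizer is $(10\epsilon,25)$-benign over $\mathcal K$ at every sample size exceeding $C\{n+\log\log(e^e+\operatorname{diam}(\mathcal K)/\epsilon)\}$.*

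### 3.2 Linear Regression with an Arbitrary Prior

We begin with a criterion for quadratic losses, which need not be convex. Let
$$\mathcal L_n(\beta)=\tfrac12\beta^T\hat\Gamma\beta-\hat\gamma^T\beta,\qquad \xi:=\hat\gamma-\hat\Gamma\beta^*,$$
with $\hat\Gamma$ symmetric. Let $\Sigma$ be a symmetric matrix with eigenvalues in $[\lambda_-,\lambda_+]$. Fix $0<\mu\le\lambda_-/3$, and set $\kappa:=\lambda_+/\mu\ge3$.

**Proposition 1.** *Suppose that for some $\omega_0\ge0$ and all $\beta,\beta'\in\operatorname{dom}V$, with $\Delta'=\beta'-\beta^*$,*
$$|\Delta^T(\hat\Gamma-\Sigma)\Delta'|\le\frac\mu{16}\sqrt{Q(\beta)Q(\beta')},\tag{12}$$
$$|\langle\xi,\beta-\beta^\circ\rangle|\le\frac\mu8Q(\beta)+\omega_0.\tag{13}$$
*Then (5) holds with $\alpha=\lambda_-/2$, $\tau=\mu/4$ and $\omega=\omega_0+\lambda_+A/2$. Consequently, every $\eta$-stationary point satisfies*
$$Q(\tilde\beta)\le7\kappa A+8\omega_0/\mu+64\eta^2/\mu^2.\tag{14}$$

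Now let $y=X\beta^*+w$, with the least-squares loss. Assume that the rows of $X$ are i.i.d., sub-Gaussian with parameter $\sigma_x$, and have covariance $\Sigma$. The noise may be any vector independent of $X$ with $\|w\|^2\le n\sigma^2$, where $\sigma>0$.

**Corollary 2.** *Let $\pi$ be any prior. Use the cost (4) with $H=cn\mu^2/\sigma_x^4$ and $\lambda=128\sigma_x^2\sigma^2/(\mu^2n)$. For any $\beta^*$ and $1\le t\le H$, with probability at least $1-3e^{-t}$, every stationary point satisfies*
$$\|\tilde\beta-\beta^*\|^2\le7\kappa\min_{\mathrm{KL}(\nu\|\pi)\le H}\Big\{\int\|\theta-\beta^*\|^2d\nu+\lambda\,\mathrm{KL}(\nu\|\pi)\Big\}+\lambda t.$$

Suppose, for example, that $\pi(\mathbb B(\beta^*,\epsilon))\ge e^{-h}$ with $h\le H$. Taking $\nu$ to be $\pi$ conditioned on this ball bounds the minimum by $\epsilon^2+\lambda h$. One regularizer thus adapts to the complexity of $\beta^*$. Bounds of this type are classical for global minimum-complexity estimators and Gibbs posteriors (Barron and Cover, 1991; Catoni, 2007). Here they hold at every stationary point.

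### 3.3 Corrected Linear Regression

Suppose that $y_i=\langle x_i,\beta^*\rangle+w_i$, but that we observe $z_i=x_i+v_i$ in place of $x_i$. The samples are i.i.d. The variables $x_i,v_i,w_i$ are independent and sub-Gaussian with parameters $\sigma_x,\sigma_v,\sigma$. The covariance of $x_i$ is $\Sigma$, and the covariance $\Sigma_v$ of $v_i$ is known. Set
$$\hat\Gamma=\frac1n\sum_iz_iz_i^T-\Sigma_v,\qquad\hat\gamma=\frac1n\sum_iz_iy_i,\qquad\varphi=(\sigma_x+\sigma_v)(\sigma+\sigma_v\|\beta^*\|).$$

**Corollary 3.** *Let $\mathcal K$ be any closed set containing $\beta^*$, and use its variance regularizer. Let $t\ge1$, and suppose that $n\ge C(\sigma_x+\sigma_v)^4(d+t)/\mu^2$. With probability at least $1-2e^{-t}$, every stationary point satisfies*
$$\|\tilde\beta-\beta^*\|^2\le\frac{C\varphi^2(d+t)}{\mu^2n}.$$

When $p>n$ and $\Sigma_v\succ0$, the loss is unbounded below. For $k$-sparse vectors, Corollary 3 nevertheless needs no $\ell_1$ radius, and its only tuning parameters are $k$ and $\mu$.

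### 3.4 Nonsmooth Losses

Let $\mathcal L_n(\beta)=\frac1n\sum_i\ell(\langle x_i,\beta\rangle,y_i)$, where the pairs $(x_i,y_i)$ are i.i.d. and $x_i$ is sub-Gaussian with parameter $\sigma_x$. Assume that $\ell(\cdot,y)$ is convex and $B$-Lipschitz, and that $\mathcal L=\mathbb E\mathcal L_n$ is finite. The hinge, quantile, Huber and logistic losses are examples.

**Corollary 4.** *Let $\mathcal K$ be any closed set containing $\beta^*$, and suppose that $\mathcal L(\beta)-\mathcal L(\beta^*)\ge\alpha\|\Delta\|^2$ on its convex hull. Use the variance regularizer of $\mathcal K$ with $\mu\le2\alpha/3$. For $t\ge1$, with probability at least $1-3e^{-t}$, condition (5) holds with $\tau=\mu/4$ and $\omega=CB^2\sigma_x^2(d+t)/(\mu n)$. On this event, every stationary point satisfies*
$$\|\tilde\beta-\beta^*\|^2\le\frac{CB^2\sigma_x^2(d+t)}{\mu^2n}.$$

### 3.5 Comparison with Convex Regularizers

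Nonconvexity cannot be dispensed with. Let $e_1,\dots,e_p$ be the standard basis.

**Proposition 2.** *Consider model (9) with $\sigma=0$, $p\ge2$, and $\mathcal K=\{\sum_{j=1}^ps_j4^{-j}e_j:s\in\{-1,1\}^p\}$.*

*(a) Suppose that $n\ge C\log p$, and use the variance regularizer with $\mu=1/3$. For each $\beta^*\in\mathcal K$, with probability at least $0.99$, the only stationary point is $\beta^*$.*

*(b) Suppose that $n\le p/2$. For every convex $\rho$, there is a $\beta^*\in\mathcal K$ that fails to be the unique minimizer of $\phi$ with probability at least $1/2$.*

### 3.6 Proofs of Theorems 1 and 2

**Proof of Theorem 1:** For $\beta\in\operatorname{dom}V$ and $g\in\partial\mathcal L_n(\beta)$, define
$$G(\beta,g):=\langle g,\beta-\beta^\circ\rangle+\frac\mu2\big\{V(\beta)-Q_\beta(\beta^\circ)\big\}.$$
We have $Q_\beta(\beta^\circ)=V(\beta^\circ)+\|\beta^\circ-\beta\|^2\le2A+2\|\Delta\|^2$. Combining this with (5) gives
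$$G(\beta,g)\ge(\alpha-\mu)\|\Delta\|^2+\frac\mu2V(\beta)-\tau Q(\beta)-\omega-\mu A\ge\frac\mu4Q(\beta)-\omega-\mu A,\tag{15}$$
since $\alpha-\mu\ge\mu/2$ and $\tau\le\mu/4$. At an $\eta$-stationary point, condition (7) with test point $\beta^\circ$ yields
$$G(\tilde\beta,g)\le\eta\|\tilde\beta-\beta^\circ\|\le2\eta\sqrt{Q(\tilde\beta)}\le\frac\mu8Q(\tilde\beta)+\frac{8\eta^2}\mu.$$
The two displays imply (8). ∎

**Proof of Theorem 2(a):** Let $\mathcal K_\epsilon$ be the separated set, so that $\beta^\circ\in\mathcal K_\epsilon$ and $A\le\epsilon^2$. We verify Proposition 1 with $\Sigma=I$, $\hat\Gamma=X^TX/n$, $\xi=X^Tw/n$ and $\kappa=3$.

By the definition of $M(r)$, the part of $\mathcal K$ in any ball of radius $2r$ is covered by $M(r)$ balls of radius $r$. Also, a ball of radius $2\epsilon$ contains at most $M(\epsilon)$ points of $\mathcal K_\epsilon$. Iterating, we obtain
$$|\mathcal K_\epsilon\cap\mathbb B(z,2^m\epsilon)|\le\prod_{j=0}^{m-1}M(2^j\epsilon)\qquad\text{for all }z\text{ and }m\ge1.\tag{16}$$

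*Step 1: condition (12).* Put $D=c_0n$, so that $\log M(r)\le D$ for $r\ge\epsilon$. Let $u_\theta$ be the unit vector along $\theta-\beta^*$, with $u_{\beta^*}=0$. Divide $\mathcal K_\epsilon$ into the points within $2\epsilon$ of $\beta^*$, and the shells $2^{m-1}\epsilon<\|\theta-\beta^*\|\le2^m\epsilon$ for $m\ge2$.

The first group has at most $e^D$ points, so $\mathbb E\max|\langle N,u_\theta\rangle|\le C\sqrt{D+1}$ over that group. For the shell with outer radius $R=2^m\epsilon$, the covering number at radius $2^{-j}R$ is at most $e^{jD}$. For $j\le m$ this follows by iterated covering, and for $j>m$ it follows from (16). Dudley's entropy bound gives $\mathbb E\max|\langle N,\theta-\beta^*\rangle|\le CR\sqrt{D+1}$ over the shell. Dividing by $R/2$ gives the same estimate as for the first group.

Each group maximum is a $1$-Lipschitz function of $N$, and there are at most $J=2+\log_2(1+\operatorname{diam}(\mathcal K)/\epsilon)$ groups. Gaussian concentration and Lemma 3(a) therefore give $d\le C(D+1+\log J)$. For small $c_0$ and large $C_0$, Lemma 4 yields (12) with probability at least $0.99$.

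*Step 2: condition (13).* We claim that, with probability at least $0.98$,
$$|\langle\xi,\theta-\beta^\circ\rangle|\le\frac\mu{16}\|\theta-\beta^\circ\|^2\qquad\text{for all }\theta\in\mathcal K_\epsilon.\tag{17}$$
This is trivial if $\sigma=0$. Otherwise, condition on a noise vector with $\|w\|^2\le100n\sigma^2$, an event of probability at least $0.99$. Then $\langle\xi,v\rangle$ is centered Gaussian with variance at most $100\sigma^2\|v\|^2/n$. Hence (17) fails at a given $\theta$ with probability at most $2\exp(-c_1n\|\theta-\beta^\circ\|^2/\sigma^2)$, for a universal $c_1>0$.

Every $\theta\ne\beta^\circ$ lies in a shell $2^{m-1}\epsilon<\|\theta-\beta^\circ\|\le2^m\epsilon$ with $m\ge1$. Put $a_m=n4^{m-1}\epsilon^2/\sigma^2$. By (11) and (16), this shell has at most $\exp(4c_0a_m/3)$ points. For $c_0\le3c_1/8$, it contributes at most $2e^{-c_1a_m/2}$ to the failure probability.

If the shell is nonempty, then $M(2^{m-1}\epsilon)\ge2$, so (11) forces $a_m\ge(\log2)/c_0$. Since $a_{m+1}=4a_m$, the contributions sum to at most $0.01$ for small $c_0$. This proves the claim.

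The right side of (17) is at most $\frac\mu8(\|\theta-\beta^*\|^2+A)$. Integrating against the optimal measure in (3) gives (13) with $\omega_0=\mu A/8$.

*Step 3: conclusion.* By Lemma 2, a point $\beta$ with slope $\eta$ is $\eta$-stationary. Inequality (14) gives $Q(\beta)\le22\epsilon^2+576\eta^2$. By (12), both $\|\Delta\|^2$ and $\|X\Delta\|^2/n$ are at most $\frac{49}{48}Q(\beta)$. This implies (10) with constants $(5\epsilon,25)$. ∎

**Proof of Theorem 2(b):** We show that a benign regularizer yields an estimator that tolerates additional noise, and then apply Fano's inequality. Fix $r\ge8\epsilon$, and put $\zeta=r^2/(64\Lambda)$. We work on the event (10).

Suppose that $\phi(\beta)\le\inf\phi+\zeta$. Ekeland's principle (Lemma 6) provides a point within $r/8$ of $\beta$ whose slope is at most $r/(8\Lambda)$. By (10), that point is within $r/4$ of $\beta^*$. Hence
$$\phi(\beta)\le\inf\phi+\zeta\quad\Longrightarrow\quad\|\beta-\beta^*\|<r/2.\tag{18}$$

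*Case 1: $r\le\sigma$.* A $\zeta$-minimizer of $\phi$ has error below $r/2$ with probability at least $0.95$. Lemma 7 gives
$$\log M(r)\le\frac{5nr^2}{\sigma^2}\le\frac{10nr^2}{\sigma^2+r^2}.$$

*Case 2: $r>\sigma$.* Let $y'=y+sw'$, where $w'$ is an independent standard Gaussian vector and $s=r/(30000\Lambda)$. Let $\phi'$ be the objective with $y'$ in place of $y$. Let $\beta'$ be a $\zeta/4$-minimizer of $\phi'$ over
$$U=\{\beta\in\operatorname{dom}\rho:\|y'-X\beta\|<11r\sqrt n\},$$
with $\beta'=0$ if $U$ is empty. This estimator depends only on $(X,y')$.

With probability at least $0.93$, the event (10) holds together with $\|w\|\le10\sigma\sqrt n$ and $\|w'\|\le10\sqrt n$. By Lemma 6, there is a $\zeta/4$-minimizer $\hat\beta$ of $\phi$ with slope at most $r/(8\Lambda)$. By (10), we have $\|X(\hat\beta-\beta^*)\|\le r\sqrt n/4$. Therefore
$$\|y'-X\hat\beta\|\le(r/4+10r+10s)\sqrt n<11r\sqrt n,$$
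so $\hat\beta\in U$. It follows that $\|X(\beta'-\hat\beta)\|\le22r\sqrt n$. Since $\phi(\beta)-\phi'(\beta)$ equals $\frac sn\langle w',X\beta\rangle$ plus a constant,
$$\phi(\beta')\le\phi(\hat\beta)+\zeta/4+220sr\le\inf\phi+\zeta.$$
By (18), the estimator $\beta'$ has error below $r/2$. Lemma 7, applied with noise variance $\sigma^2+s^2$, gives $\log M(r)\le Cn\log\Lambda$. Since $r^2/(\sigma^2+r^2)\ge1/2$, condition (11) follows.

Finally, the estimators in both cases can be chosen measurably. Fix a countable subset of $\operatorname{dom}\rho$ whose graph is dense in the graph of $\rho$, and take its first admissible element. The relevant infima are unchanged, because the loss is continuous and the residual constraint is open. ∎

## 4. Optimization Algorithms

### 4.1 Fast Global Convergence

For a quadratic loss, consider the updates
$$\theta^j=\mathsf D\big(\beta^j-\nabla\mathcal L_n(\beta^j)/\mu\big),\qquad\beta^{j+1}=(1-\gamma)\beta^j+\gamma\theta^j.\tag{19}$$
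This is the generalized conditional gradient method (Bredies et al., 2009) applied to $\phi$. For a set $\mathcal K$, it takes a long gradient step, projects onto $\mathcal K$, and moves a short way toward the result. The function $V$ is never evaluated.

**Theorem 3.** *Suppose that the conditions of Proposition 1 hold, and let $\gamma=1/(5000\kappa^3)$. From any $\beta^0\in\operatorname{dom}V$, the iterates (19) satisfy*
$$\|\beta^j-\beta^*\|^2\le Q(\beta^j)\le8\kappa\Big(1-\frac1{80000\kappa^4}\Big)^jQ(\beta^0)+200\kappa\Big(\kappa A+\frac{\omega_0}\mu\Big).$$

The rate does not depend on the dimension or on the set. Thus, in the settings of Theorem 2(a) and Corollaries 2 and 3, statistical accuracy is reached, up to a polynomial in $\kappa$, in logarithmically many calls to the denoiser. For sparse vectors, (19) is a damped form of iterative hard thresholding. It works at any condition number without enlarging the thresholding level $k$.

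### 4.2 Nonsmooth Losses

Let $V$ be the variance regularizer of a compact set $\mathcal K$ of diameter $R>0$. Fix $\beta^0\in\mathcal K$, and let $h=\frac\mu2Q_{\beta^0}$. With $g^j\in\partial\mathcal L_n(\beta^j)$ and $u^j=g^j-\mu(\beta^j-\beta^0)$, consider the composite subgradient updates (Duchi et al., 2010)
$$\beta^{j+1}=\arg\min_\beta\Big\{\langle u^j,\beta\rangle+h(\beta)+\frac1{2\gamma}\|\beta-\beta^j\|^2\Big\}.\tag{20}$$
Each update is a strongly convex program.

**Theorem 4.** *Suppose that the conditions of Theorem 1 hold, and that all subgradients of $\mathcal L_n$ on $\operatorname{dom}V$ have norm at most $B_n$. Put $B'=B_n+\mu R$ and $\gamma=R/(B'\sqrt T)$. Then $\bar\beta=\frac1T\sum_{j=0}^{T-1}\beta^j$ satisfies*
$$\|\bar\beta-\beta^*\|^2\le4A+\frac{4\omega}\mu+\frac{4RB'}{\mu\sqrt T}.$$

### 4.3 Proofs of Theorems 3 and 4

**Proof of Theorem 3:** Write $\beta,\theta,\beta^+$ for $\beta^j,\theta^j,\beta^{j+1}$. Let $g=\nabla\mathcal L_n(\beta)$, $q=Q(\beta)$, $q'=Q(\theta)$, and $\bar\omega=\omega_0+\lambda_+A$. Inequality (15) and Proposition 1 give $G(\beta,g)\ge\frac\mu4q-\bar\omega$. Condition (12) implies
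$$|\Delta^T\hat\Gamma\Delta'|\le2\kappa\mu\sqrt{Q(\beta)Q(\beta')}\qquad\text{for all }\beta,\beta'\in\operatorname{dom}V.\tag{21}$$
Completing the square shows that $\theta$ minimizes $b\mapsto\langle g,b-\beta\rangle+\frac\mu2Q_\beta(b)$. Comparing with $b=\beta^\circ$, we obtain
$$\langle g,\theta-\beta\rangle+\frac\mu2Q_\beta(\theta)\le\langle g,\beta^\circ-\beta\rangle+\frac\mu2Q_\beta(\beta^\circ)=\frac\mu2V(\beta)-G(\beta,g).\tag{22}$$

We first bound $q'$. We have $Q_\beta(\theta)\ge q'/2-q$ and $Q_\beta(\beta^\circ)\le4q$. Since $g=\hat\Gamma\Delta-\xi$, conditions (13) and (21) give
$$\langle g,\beta^\circ-\theta\rangle\le2\kappa\mu\big(q+\sqrt{qq'}\big)+\frac\mu8q'+\omega_0.$$
Substituting into the inequality in (22) yields
$$\frac{q'}8\le\Big(\frac52+2\kappa\Big)q+2\kappa\sqrt{qq'}+\frac{\omega_0}\mu.$$
Using $2\kappa\sqrt{qq'}\le q'/16+16\kappa^2q$ and $\kappa\ge3$, we conclude that $q'\le272\kappa^2q+16\omega_0/\mu$.

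Next, convexity of $Q_\beta$ gives $V(\beta^+)\le Q_\beta(\beta^+)\le(1-\gamma)V(\beta)+\gamma Q_\beta(\theta)$. Expanding the loss and applying (21) and (22), we find that
$$\phi(\beta^+)\le\phi(\beta)-\gamma G(\beta,g)+2\gamma^2\kappa\mu(q+q')\le\phi(\beta)-\gamma\Big(\frac\mu8q-2\bar\omega\Big),\tag{23}$$
where the last step uses the choice of $\gamma$.

Up to an additive constant, $\phi$ equals
$$F(\beta):=\tfrac12\Delta^T\hat\Gamma\Delta-\langle\xi,\beta-\beta^\circ\rangle+\frac\mu2V(\beta).$$
Conditions (12), (13) and (21) give
$$\frac\mu4Q(\beta)-\omega_0\le F(\beta)\le2\kappa\mu Q(\beta)+\omega_0.\tag{24}$$
By (23) and the upper bound in (24), we have $F(\beta^+)\le(1-\frac\gamma{16\kappa})F(\beta)+3\gamma\bar\omega$. Hence
$$F(\beta^j)\le\Big(1-\frac\gamma{16\kappa}\Big)^jF(\beta^0)+48\kappa\bar\omega.$$
Applying both sides of (24) completes the proof. ∎

**Proof of Theorem 4:** Strong convexity of the program (20), together with $\|u^j\|\le B'$, gives
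$$\langle u^j,\beta^j-\beta^\circ\rangle+h(\beta^{j+1})-h(\beta^\circ)\le\frac{\|\beta^j-\beta^\circ\|^2-\|\beta^{j+1}-\beta^\circ\|^2}{2\gamma}+\frac{\gamma B'^2}2.$$
Sum over $j<T$. Since $h\ge0=h(\beta^0)$, we may replace $h(\beta^{j+1})$ by $h(\beta^j)$ in the sum. Expanding the squares shows that each summand on the left then equals $G(\beta^j,g^j)$. The average of these terms is therefore at most $RB'/\sqrt T$. The claim follows from (15) and convexity of $Q$. ∎

## 5. Discussion

We have shown that benign landscapes do not depend on sparsity, separability, or any other algebraic property of the parameter set. Up to constants, their existence is decided by local entropy, and one construction achieves the limit for every compact set. For quadratic losses, the remaining computational task is to evaluate the denoiser. This can be intractable, and Theorem 3 gives a polynomial-time method only when it is not.

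Two questions remain open. First, the constants in Theorem 2 are not sharp. For product priors in the proportional regime, it is natural to ask whether benign regularizers exist down to the threshold of Bayes-optimal approximate message passing. Second, Theorem 2(b) concerns approximate stationary points and loses a factor of $\log\Lambda$. We have not shown that an exactly stationary spurious point must exist when (11) fails.

## Appendix A. Properties of Regularizers

**Lemma 1.** *The function $Q_z$ is proper, convex and lower semicontinuous, and has a minimizer. The infimum in (3) is attained whenever it is finite.*

*Proof.* Assumption 1 gives properness, and mixing feasible measures gives convexity. Suppose that measures $\nu_j$ have means $\beta_j\to\beta$ and that their objective values in (3) converge to $a<\infty$. Their second moments are bounded, so a subsequence converges weakly to some $\nu$. By uniform integrability, $\nu$ has mean $\beta$. By lower semicontinuity, its objective value is at most $a$. This proves both attainment and lower semicontinuity of $Q_z$. A minimizer exists because $Q_z(\beta)\ge\|\beta-z\|^2$. ∎

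**Lemma 2.** *If $\mathcal L_n$ is continuously differentiable, then a point with slope $\eta$ is $\eta$-stationary. If $\mathcal L_n$ is convex, then every local minimizer is stationary.*

*Proof.* In the first case, consider the convex function $\beta\mapsto\langle\nabla\mathcal L_n(\tilde\beta),\beta-\tilde\beta\rangle+\frac\mu2Q_{\tilde\beta}(\beta)$. On $\operatorname{dom}V$, it differs from $\phi$ by a constant plus $o(\|\beta-\tilde\beta\|)$, so it has slope $\eta$ at $\tilde\beta$. Monotonicity of its difference quotients gives (7).

In the second case, $\tilde\beta$ locally, and hence globally, minimizes the convex function $\mathcal L_n+\frac\mu2Q_{\tilde\beta}$. The subdifferential sum rule gives (7) with $\eta=0$. ∎

We use the Donsker–Varadhan inequality $\int f\,d\nu\le\mathrm{KL}(\nu\|\pi)+\log\int e^fd\pi$ below.

**Lemma 3.** *Let $u_\theta$ be the unit vector along $\theta-\beta^*$, with $u_{\beta^*}=0$.*

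*(a) For a set $\mathcal K$, we have $d\le\mathbb E\sup_{\theta\in\mathcal K}\langle N,u_\theta\rangle^2$.*

*(b) For the cost (4), we have $d\le4H+2$.*

*Proof.* Let $\nu$ attain $Q(\beta)$ in (3). By the Cauchy–Schwarz inequality,
$$\langle N,\Delta\rangle^2=\Big(\int\|\theta-\beta^*\|\langle N,u_\theta\rangle\,d\nu\Big)^2\le Q(\beta)\int\langle N,u_\theta\rangle^2d\nu.$$
Part (a) follows. For part (b), the last integral is at most $4H+4\log\int e^{\langle N,u_\theta\rangle^2/4}d\pi$, uniformly in $\nu$. Take expectations, and use Jensen's inequality and $\mathbb Ee^{\langle N,u_\theta\rangle^2/4}\le\sqrt2$. ∎

## Appendix B. Proofs of Corollaries and Propositions in Section 3

**Proof of Proposition 1:** Put $\Delta^\circ=\beta^\circ-\beta^*$. Since $\nabla\mathcal L_n(\beta)=\hat\Gamma\Delta-\xi$ and $A\le Q(\beta)$, conditions (12) and (13) give
$$\langle\nabla\mathcal L_n(\beta),\beta-\beta^\circ\rangle\ge\Delta^T\Sigma(\Delta-\Delta^\circ)-\frac\mu4Q(\beta)-\omega_0.$$
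The first term on the right is at least
$$\tfrac12\Delta^T\Sigma\Delta-\tfrac12\Delta^{\circ T}\Sigma\Delta^\circ\ge\frac{\lambda_-}2\|\Delta\|^2-\frac{\lambda_+}2A.$$
This proves (5). Theorem 1 and the inequality $8+4\kappa\le7\kappa$ give (14). ∎

**Proof of Corollary 1:** For $2\epsilon\le r\le\sigma$, Lemma 7 gives $\log M(r)\le5nr^2/\sigma^2$. If $\operatorname{diam}(\mathcal K)\le\sigma$, then $M(r)=1$ for $r\ge\sigma$. If $\mathcal K$ is star-shaped, shrinking a packing toward the center shows that $M$ is nonincreasing, so $\log M(r)\le5n$ for $r\ge\sigma$. In both cases, $\mathsf E(2\epsilon,10)$ holds. Hence $\mathsf E(2\epsilon,c_0)$ holds at any sample size of at least $10n/c_0$, and Theorem 2(a) applies. ∎

**Proof of Corollary 2:** Lemma 3(b) gives $d+t\le7H$. For small $c$, Lemma 4 then yields (12) with probability at least $1-e^{-t}$.

Conditionally on $w$, the vector $\xi=X^Tw/n$ is sub-Gaussian with parameter $s=\sigma_x\sigma/\sqrt n$. Put $a=\mu/16$, so that $\lambda=s^2/(2a^2)$. Applying the Donsker–Varadhan inequality to the optimal measure in (3) gives, for all $\beta\in\operatorname{dom}V$,
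$$\pm\langle\xi,\Delta\rangle-aQ(\beta)\le a\lambda\log\int\exp\Big(\frac{\pm\langle\xi,\theta-\beta^*\rangle-a\|\theta-\beta^*\|^2}{a\lambda}\Big)d\pi(\theta).$$
By the choice of $\lambda$, the integral has expectation at most one. By Markov's inequality, with probability at least $1-2e^{-t}$ we have $|\langle\xi,\Delta\rangle|\le aQ(\beta)+a\lambda t$ for all $\beta$. Applying this at $\beta$ and at $\beta^\circ$ gives (13) with $\omega_0=\mu\lambda t/8$. The claim follows from (14). ∎

**Proof of Corollary 3:** Here $\beta^\circ=\beta^*$ and $A=0$. Lemma 4, applied to the vectors $z_i$, gives (12).

Next, $\xi=\frac1n\sum_i(z_i\tilde w_i-\mathbb Ez_i\tilde w_i)$, where $\tilde w_i=w_i-\langle v_i,\beta^*\rangle$. If $\tilde w_i=0$ almost surely, then $\xi=0$. Otherwise, the vector
$$\Big(\frac{z_i}{\sigma_x+\sigma_v},\ \frac{\tilde w_i}{\sigma+\sigma_v\|\beta^*\|}\Big)\in\mathbb R^{p+1}$$
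is sub-Gaussian with parameter $\sqrt2$. Apply Lemma 4 to the set consisting of $\mathbb T\times\{0\}$ and the last coordinate vector. This gives
$$|\langle\xi,\Delta\rangle|\le C\varphi\sqrt{\frac{d+t}n}\sqrt{Q(\beta)}\le\frac\mu8Q(\beta)+\frac{C\varphi^2(d+t)}{\mu n}.$$
Now apply (14). ∎

**Proof of Corollary 4:** Again $\beta^\circ=\beta^*$ and $A=0$. Define
$$Z(\Delta)=(\mathcal L_n-\mathcal L)(\beta^*+\Delta)-(\mathcal L_n-\mathcal L)(\beta^*).$$
The Lipschitz property and independence give $\|Z(\Delta)-Z(\Delta')\|_{\psi_2}\le CB\sigma_x\|\Delta-\Delta'\|/\sqrt n$. The set $\{\Delta:Q(\beta^*+\Delta)\le r^2\}$ has radius at most $r$ and Gaussian width at most $r\sqrt d$.

Let $r_j=2^jr_0$, where $r_0=C_1B\sigma_x\sqrt{(d+t)/n}/\mu$. Apply Lemma 5 at radius $r_j$ with confidence parameter $4^jt$. For a large universal $C_1$, with probability at least $1-\sum_{j\ge0}2e^{-4^jt}\ge1-3e^{-t}$, we have
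$$|Z(\Delta)|\le\mu r_j^2/16\qquad\text{whenever }Q(\beta)\le r_j^2,\ j\ge0.$$
Choosing the smallest such $j$ gives $|Z(\Delta)|\le\frac\mu4Q(\beta)+\frac\mu{16}r_0^2$ on $\operatorname{dom}V$. By convexity, every $g\in\partial\mathcal L_n(\beta)$ satisfies
$$\langle g,\Delta\rangle\ge\mathcal L_n(\beta)-\mathcal L_n(\beta^*)\ge\alpha\|\Delta\|^2-|Z(\Delta)|.$$
This proves (5), and Theorem 1 applies. ∎

**Proof of Proposition 2:** (a) Suppose that two points of $\mathcal K$ first differ in coordinate $j$. Their difference has Euclidean norm at least $2\cdot4^{-j}$ and $\ell_1$-norm at most $\frac83\cdot4^{-j}$. Thus $\|u_\theta\|_1\le4/3$, and Lemma 3(a) gives $d\le C\log p$. Lemma 4 yields (12), and (14) applies with $A=\omega_0=0$. Finally, $\beta^*$ is itself stationary, since $\phi\ge0=\phi(\beta^*)$.

(b) Let $\beta^*$ maximize $\rho$ over $\mathcal K$, and let $s$ be its sign vector. Denote the columns of $X$ by $X_j$. By the theorem of Wendel (1962), the convex hull of $s_1X_1,\dots,s_pX_p$ misses the origin with probability $2^{-(p-1)}\sum_{i=0}^{n-1}\binom{p-1}i\le1/2$. Otherwise, $\sum_ja_js_jX_j=0$ for some nonzero $a\ge0$. For small $b>0$, the point $\beta=\beta^*-b\sum_ja_js_je_j$ lies in the convex hull of $\mathcal K$. It has zero loss, and $\rho(\beta)\le\rho(\beta^*)$ by convexity. ∎

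## Appendix C. Auxiliary Results

The first two lemmas are Theorems 5.5 and 3.2 of Dirksen (2015), combined with the majorizing measure theorem (Talagrand, 2014). The bilinear form of Lemma 4 follows by applying the quadratic form to the vectors $u\pm v$.

**Lemma 4.** *Let $z_1,\dots,z_n$ be i.i.d. and sub-Gaussian with parameter $K$. Let $T$ be a subset of the unit ball with $\mathbb E\sup_{u\in T}\langle N,u\rangle^2\le m$. If $t\ge1$ and $m+t\le n$, then with probability at least $1-e^{-t}$,*
$$\sup_{u,v\in T}\Big|\frac1n\sum_i\langle z_i,u\rangle\langle z_i,v\rangle-\mathbb E\langle z_1,u\rangle\langle z_1,v\rangle\Big|\le CK^2\sqrt{\frac{m+t}n}.$$

**Lemma 5.** *Let $0\in T\subset\mathbb B(0,r)$. Let $Z$ be a continuous process on $T$ with $Z(0)=0$ and $\|Z(u)-Z(v)\|_{\psi_2}\le K\|u-v\|$. For $t\ge1$, with probability at least $1-2e^{-t}$,*
$$\sup_{u\in T}|Z(u)|\le CK\Big(\mathbb E\sup_{u\in T}\langle N,u\rangle+r\sqrt t\Big).$$

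**Lemma 6** (Ekeland, 1974). *Let $\phi$ be proper, lower semicontinuous and bounded below, and suppose that $\phi(\beta)\le\inf\phi+\zeta$. For every $a>0$, there is a point $b$ with $\phi(b)\le\phi(\beta)$, $\|b-\beta\|\le a$ and $|\nabla\phi|(b)\le\zeta/a$.*

**Lemma 7.** *Consider model (9) with noise variance $v>0$. Suppose that some estimator has error at most $r/2$ with probability at least $0.9$, for every $\beta^*\in\mathcal K$. Then*
$$\log M(r)\le\tfrac54\,n\log(1+4r^2/v).$$

*Proof.* We may assume that $M=M(r)\ge2$. Draw $\beta^*$ uniformly from a packing attaining $M$, contained in $\mathbb B(z,2r)$. The estimator identifies $\beta^*$ with probability at least $0.9$. Fano's inequality gives
$$I(\beta^*;X,y)\ge0.9\log M-0.33\ge0.4\log M.$$
On the other hand, the capacity bound for the Gaussian channel and Jensen's inequality give
$$I(\beta^*;X,y)\le\frac n2\log\Big(1+\frac{\mathbb E\langle x_1,\beta^*-z\rangle^2}v\Big)\le\frac n2\log\Big(1+\frac{4r^2}v\Big).\qquad∎$$
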